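\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,esint,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\allowdisplaybreaks

\begin{document}

\title[Stokes equations near a curved slip boundary]{Optimal conditions for pressure-free Hessian estimates of nonstationary Stokes equations near a curved slip boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which domains and slip tensors the Hessian of a solution to the nonstationary Stokes equations can be estimated in $L_s(L_q)$ up to the boundary without the pressure. Under the vorticity boundary condition, each boundary point of a $C^1$ domain in $\R^d$ has an explicit critical exponent: the estimate holds below it and fails above it. For $q>d/2$, the estimate holds if and only if the boundary is of class $W^{3-1/q}_q$. For $q=d/2$, it can hold above the graph of a function and fail above the graph of its negative. The estimate allows viscosity coefficients with small mean oscillation in space and needs no assumption on the time derivative. Finally, in $C^{1,1}$ domains it fails for every other generalized Navier condition.
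\end{abstract}

\maketitle

\section{Introduction}

This paper is about the spatial regularity, up to a curved boundary, of solutions to
\begin{equation}\label{eq:S}
\partial_t u-a^{ij}D_{ij}u+\nabla p=f,\qquad \Div u=g\qquad\text{in }(-R^2,0)\times\Omega .
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, and the measurable coefficients satisfy $a^{ij}\xi_i\xi_j\ge\nu|\xi|^2$ and $|a^{ij}|\le\nu^{-1}$ for some $\nu\in(0,1)$. Let $\hQ_r$ be the part in $\R\times\Omega$ of a parabolic cylinder centered on the boundary. We ask when
\begin{equation}\label{eq:est}
\norm{D^2u}{L_{s,q}(\hQ_r)}\le N\Big(\norm{u}{L_{s,1}(\hQ_R)}+\norm{f}{L_{s,q}(\hQ_R)}+\norm{g}{W^{0,1}_{s,q}(\hQ_R)}\Big),
\end{equation}
with no pressure on the right-hand side.

The interior version of \eqref{eq:est} is known \cite{W15,DP21,DK23}, but the no-slip condition does not allow it \cite{CK20}. The generalized Navier condition with slip tensor $\mathcal A$ is
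\begin{equation}\label{eq:Navier}
u\cdot n=0,\qquad [2\mathbb D(u)n+\mathcal Au]_{\tan}=0\qquad\text{on }\partial\Omega,
\end{equation}
where $n$ is the outer unit normal and $\mathbb D(u)$ is the symmetric gradient. Put $\omega(u)_{ij}=D_ju^i-D_iu^j$, and let $S=\nabla_{\tan}n$ be the shape operator. Differentiating $u\cdot n=0$ along the boundary gives $[2\mathbb D(u)n]_{\tan}=\omega(u)n-2Su$. Hence the second condition in \eqref{eq:Navier} reads
\begin{equation}\label{eq:B}
\omega(u)n+\mathcal Bu=0,\qquad\text{where }\ \mathcal B\tau=[\mathcal A\tau]_{\tan}-2S\tau\ \text{ for tangent vectors }\tau .
\end{equation}
The choice $\mathcal A=2S$ gives the following condition, which makes sense in any $C^1$ domain:
\begin{equation}\label{eq:Lions}
u\cdot n=0,\qquad \omega(u)n=0\qquad\text{on }\partial\Omega .
\end{equation}

On a flat boundary, \eqref{eq:est} under \eqref{eq:Lions} is due to Dong--Kim--Phan \cite{DKP22} and Dong--Kwon \cite{DK23}. Chen--Liang--Tsai \cite{CLT24} showed that it fails there when $\mathcal A$ is a positive constant. The result closest to ours is that of Dong--Kwon \cite{DK24}. They proved \eqref{eq:est} under \eqref{eq:Lions} in $C^{2,1}$ domains, for solutions with $\partial_tu,D^2u\in L_{q_0}$, $q_0>1$, and $\nabla p\in L_1$. They also suggested that such an estimate requires a relation between $\mathcal A$ and the geometry. For the Navier condition on curved boundaries, Chen--Liang--Tsai \cite{CLT25} later obtained pressure-free gradient estimates in $C^{1,1}$ domains, and Hessian estimates involving the pressure in $C^{2,1}$ domains.

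Rougher boundaries have been treated for the steady problem. Breit--Schwarzacher \cite{BS25} proved $W^2_q$ estimates with Navier conditions for $d=2,3$, when the boundary is of class $W^{3-1/q}_q$ with $q$ large, or is small in the corresponding class of Sobolev multipliers. Following Maz'ya--Shaposhnikova \cite[Chapter 14]{MS09}, they showed that $W^{3-1/q}_q$ is necessary for planar $C^{1,1}$ domains.

The purpose of this paper is to replace the hypotheses of \cite{DK24} by optimal ones. First, we prove \eqref{eq:est} in any $C^1$ domain for $q$ below a critical exponent $q^*$, defined by a Morrey condition on the curvature. For $q>d/2$ it suffices that $\partial\Omega\in W^{3-1/q}_q$. Nothing is assumed about $\partial_tu$ or $p$. Second, we show that these conditions cannot be weakened, already for $a^{ij}=\delta^{ij}$. Third, we show that $\mathcal A=2S$ is the only possible slip tensor.

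These criteria leave out at most one exponent, namely $q=q^*$ when $q^*\le d/2$. There we have no explicit criterion. For $a^{ij}=\delta^{ij}$ we reduce this case to the steady problem, and we show that for $q=d/2$ the answer depends on the sign of the curvature. So no condition on the norm of the boundary function can decide it.

\subsubsection*{Outline of the proofs}
We flatten the boundary by the map of \cite{DK24} and transform $u$ as a $1$-form. The resulting coefficients are unbounded, but the Fefferman--Phong inequality shows that they are small multipliers. A local Helmholtz projection, as in Wolf \cite{W15}, removes the need for a time derivative. We then expand the solution in a Neumann series and estimate each term in a scale-invariant interior seminorm, in the spirit of Simon \cite{S97}.

For the converse, we write the gradient of the boundary function as a quotient of derivatives of solutions. This idea comes from \cite{MS09,BS25}, where Hopf's lemma keeps the denominator away from zero. In our case the denominator is the Jacobian matrix of $d-1$ harmonic functions with zero Neumann data, and it may degenerate at a $C^1$ boundary. We show that it degenerates more slowly than any power of the distance. For the slip tensor, we use potential flows that oscillate in time. The estimate would make the trace of the vorticity compact, whereas \eqref{eq:B} makes it oscillate.

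\subsubsection*{Organization}
Section \ref{sec:2} contains the statements. Section \ref{sec:3} collects the flat estimates and the properties of the flattening map, and Section \ref{sec:4} treats a perturbed system. The three theorems are proved in Sections \ref{sec:5}, \ref{sec:6}, and \ref{sec:7}.

\section{Notation and main results}\label{sec:2}

\subsection{Notation}
Throughout, $\Omega$ is a bounded $C^1$ domain, $x_0\in\partial\Omega$, and $z_0=(0,x_0)$. We write $x=(x',x_d)$. Balls in $\R^d$ and $\R^{d-1}$ are denoted by $B_\rho(x)$ and $B'_\rho(x')$, and $Q_\rho(t,x)=(t-\rho^2,t)\times B_\rho(x)$. A superscript $+$ means intersection with $\{x_d>0\}$, and a hat means intersection with $\Omega$. The center is omitted when it is the origin, or when it is $x_0$ or $z_0$ for sets with a hat.

We put $L_{s,q}=L_s(dt;L_q(dx))$ and $W^{0,k}_{s,q}=L_s(dt;W^k_q(dx))$, with a single index if $s=q$. The space $W^{1,2}_q$ consists of those $u\in W^{0,2}_q$ with $\partial_tu\in L_q$. The value of a constant $N$ may vary from line to line.

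Let $q_0>1$. A \emph{strong solution} of \eqref{eq:S}, \eqref{eq:Lions} in $\hQ_R$ is a field $u\in W^{0,2}_{q_0}(\hQ_R)$ that satisfies \eqref{eq:S} with some distribution $p$, and satisfies \eqref{eq:Lions} on $\partial\Omega\cap B_R(x_0)$ in the sense of traces for a.e.\ $t$.

When $a^{ij}=\delta^{ij}$ we can start from less. Let $\mathcal T$ be the set of fields $\varphi$ vanishing outside a compact subset of $B_R(x_0)$ such that $\varphi,\omega(\varphi)\in L_m(\Omega)$ for all $m<\infty$ and $\int_\Omega\varphi\cdot\nabla\psi=0$ for all smooth $\psi$. We call $u$ a \emph{weak solution} if $u,\omega(u)\in L_{q_0}(\hQ_R)$ for some $q_0>1$ and
\begin{equation}\label{eq:weak}
\int_{\hQ_R}(u\cdot\nabla\psi+g\psi)=0,\qquad
\int_{\hQ_R}\Big(-\chi'u\cdot\varphi+\frac12\chi\,\omega(u):\omega(\varphi)-\chi f\cdot\varphi\Big)=0
\end{equation}
for all $\psi\in C_0^\infty(Q_R(z_0))$, $\chi\in C_0^\infty(-R^2,0)$, and $\varphi\in\mathcal T$.

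\subsection{Main results}
The assumption on the coefficients is the same as in \cite{DK24}.

\begin{assumption}[$\gamma$]\label{ass}
There is $R_0>0$ such that, for all $z=(t_1,x_1)\in\R^{d+1}$, $\rho<R_0$, and $i,j$,
\[
\fint_{Q_\rho(z)}\Big|a^{ij}(t,x)-\fint_{B_\rho(x_1)}a^{ij}(t,y)\,dy\Big|\,dx\,dt\le\gamma .
\]
\end{assumption}

Choose Cartesian coordinates centered at $x_0$ in which $\Omega$ is locally $\{x_d>\phi(x')\}$, with $\phi(0)=0$ and $\nabla\phi(0)=0$.

\begin{definition}
Let $1<\ell<\infty$. We say that $(\mathrm M_\ell)$ holds at $x_0$ if there are $R_1,K>0$ such that $\phi\in W^2_\ell(B'_{R_1})$ and
\begin{equation}\label{eq:M}
\int_{B'}\int_{B'}\frac{|D^2\phi(x')-D^2\phi(y')|^\ell}{|x'-y'|^{d+\ell-2}}\,dx'\,dy'\le K\rho^{d-2\ell}
\end{equation}
for every ball $B'\subset B'_{R_1}$ of radius $\rho$. The \emph{critical exponent} $q^*(x_0)\in[1,\infty]$ is the supremum of such $\ell$, and is $1$ if there is none. We call $q$ \emph{admissible} at $x_0$ if $q<q^*(x_0)$, or if $q>d/2$ and $(\mathrm M_q)$ holds at $x_0$.
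\end{definition}

For $\ell\ge d/2$, condition $(\mathrm M_\ell)$ just says that $\phi\in W^{3-1/\ell}_\ell$ near the origin.

\begin{theorem}\label{thm:A}
Let $s,q,q_0\in(1,\infty)$ and $R>0$. There is $\gamma=\gamma(d,\nu,s,q,q_0)>0$ such that the following holds under Assumption \ref{ass} $(\gamma)$. Let $f\in L_{s,q}(\hQ_R)$ and $g\in W^{0,1}_{s,q}(\hQ_R)$. Let $u\in L_{s,1}(\hQ_R)$ be a strong solution of \eqref{eq:S}, \eqref{eq:Lions} with exponent $q_0$ or, if $a^{ij}=\delta^{ij}$, a weak solution with exponent $q_0$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $q$ is admissible at $x_0$, then $D^2u\in L_{s,q}(\hQ_r)$ and \eqref{eq:est} holds for some $r\in(0,R)$. Here $r$ and $N$ depend only on $d,\nu,s,q,q_0,\Omega,x_0,R,R_0$.
\item If $q$ is admissible at every point of $\partial\Omega\cap B_R(x_0)$, the same is true for every $r\in(0,R)$, with $N$ depending also on $r$.
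\end{enumerate}
\end{theorem}

For the converse, let $a^{ij}=\delta^{ij}$. We say that $(\mathrm H_{s,q})$ holds at $x_0$ if every weak solution in any $\hQ_R$, with $u\in L_{s,1}$, $f\in L_{s,q}$, and $g\in W^{0,1}_{s,q}$, has $D^2u\in L_{s,q}(\hQ_r)$ for some $r>0$. We write $(\mathrm H_q)$ for the same property restricted to time-independent $u,f,g$.

\begin{theorem}\label{thm:B}
Let $s,q\in(1,\infty)$, and let $x_0$ be any boundary point of a bounded $C^1$ domain.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $(\mathrm H_{s,q})$ holds at $x_0$ if $q<q^*(x_0)$ and fails if $q>q^*(x_0)$.
\item If $q>d/2$, then $(\mathrm H_{s,q})$ holds at $x_0$ if and only if $\phi\in W^{3-1/q}_q$ near the origin.
\item For every $q$, including $q=q^*(x_0)$, the properties $(\mathrm H_{s,q})$ and $(\mathrm H_q)$ are equivalent.
\item Let $d\ge3$ and $q=d/2$. There is $\phi\in C^1\cap W^{3-1/q}_q$ such that, at the origin, $(\mathrm H_{s,q})$ fails in $\{x_d>\phi(x')\}$ and holds in $\{x_d>-\phi(x')\}$.
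\end{enumerate}
\end{theorem}

Finally, let $\Omega$ be of class $C^{1,1}$, let $\mathcal A\in L_\infty(\R\times\partial\Omega)$, and keep $a^{ij}=\delta^{ij}$. Let $V$ be the space of divergence-free fields in $W^1_2(\Omega)$ tangent to $\partial\Omega$. An \emph{energy solution} of \eqref{eq:S}, \eqref{eq:Navier} is a field $u\in W^{0,1}_2(\hQ_R)\cap L_{\infty,2}(\hQ_R)$ satisfying \eqref{eq:weak} for all $\varphi\in V$ supported in $B_R(x_0)$, with $\int\!\int_{\partial\Omega}\chi\,\mathcal Bu\cdot\varphi$ added to the left-hand side of the second identity.

\begin{theorem}\label{thm:C}
Let $s,q\in(1,\infty)$ and $0<r<R$. Suppose that $D^2u\in L_{s,q}(\hQ_r)$ for every energy solution in $\hQ_R$ with $f=0$ and $g\in W^{0,1}_\infty$. Then $\mathcal B=0$ a.e.\ on $Q_r(z_0)\cap(\R\times\partial\Omega)$. That is, \eqref{eq:Navier} coincides there with \eqref{eq:Lions}.
\end{theorem}

\begin{remark}\leavevmode
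\begin{enumerate}
\item In a $C^{2,1}$ domain $q^*=\infty$, and $W^{1,2}_{q_0}\subset L_{s,1}$. So Theorem \ref{thm:A} contains the pressure-free estimate of \cite{DK24}. In a $C^{2,\alpha}$ domain, $q^*\ge1/(1-\alpha)$. The curvature need not be bounded: $\phi=|x'|^{1+\alpha}$ with $0<\alpha<1$ has $q^*=d/(2-\alpha)$.
\item For $d=2$, Theorem \ref{thm:B} (b) covers every $q\in(1,\infty)$.
\item The counterexamples in Theorem \ref{thm:B} are steady potential flows with $f=0$ and $p=g$. If $q^*(x_0)>1$, then by Theorem \ref{thm:A} they belong to $W^{1,2}_{q_0}$ near $z_0$ for $q_0<q^*(x_0)$. Thus the boundary regularity is also optimal within the class of solutions used in \cite{DK24}.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:3}

\subsection{Stokes equations near a flat boundary}
On $\{y_d=0\}$, condition \eqref{eq:Lions} becomes
\begin{equation}\label{eq:flat}
v^d=0,\qquad D_dv^k=0\quad(k<d).
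\end{equation}
We quote the following from \cite[Sections 2 and 8]{DK23}; see also \cite{DP21,DKP22}.

\begin{theorem}\label{thm:DK}
Let $s,q,q_0\in(1,\infty)$. There are $\gamma,N>0$, depending only on $d,\nu,s,q,q_0$, such that the following hold under Assumption \ref{ass} $(\gamma)$ with $R_0=1$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For $f\in L_{q_0}((-4,0)\times\R^d_+)$ and $g=0$, problem \eqref{eq:S}, \eqref{eq:flat} has a unique solution $w\in W^{1,2}_{q_0}$ with $\nabla p\in L_{q_0}$ and $w(-4,\cdot)=0$. It satisfies $\norm{w}{W^{1,2}_{q_0}}\le N\norm{f}{L_{q_0}}$.
\item If $(w,p)\in W^{1,2}_{q_0}\times W^{0,1}_1$ solves \eqref{eq:S}, \eqref{eq:flat} in $Q^+_{3/4}$ with $f\in L_{s,q}$ and $g=0$, then $D^2w\in L_{s,q}(Q^+_{1/2})$ and
\[
\norm{D^2w}{L_{s,q}(Q^+_{1/2})}\le N\big(\norm{w}{L_{s,1}(Q^+_{3/4})}+\norm{f}{L_{s,q}(Q^+_{3/4})}\big).
\]
The same holds in full cylinders, with no boundary condition.
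\end{enumerate}
\end{theorem}

We say that $v$ \emph{solves the flat problem with data $(f,g)$} in a half or full cylinder if $v\in W^{0,2}_{q_0}$ satisfies \eqref{eq:S} with a distribution $p$, together with \eqref{eq:flat} on the flat part of the boundary. With $F=a^{ij}D_{ij}v+f\in L_{q_0}$, it follows that for a.e.\ $t_1,t_2$,
\begin{equation}\label{eq:grad}
v(t_2)-v(t_1)-\int_{t_1}^{t_2}F\,dt\quad\text{is the gradient of a $W^1_{q_0}$ function.}
\end{equation}

We identify vector fields with $1$-forms and write $\dd$ and $\dd^*$ for the exterior derivative and its adjoint. The \emph{reflection} of a form on $\R^d_+$ extends the normal components (those containing $\dd y_d$) oddly and the others evenly. It commutes with $\dd$ on forms with $\alpha,\dd\alpha\in L_m$.

\begin{lemma}\label{lem:flat}
Let $q_0\le\min\{s,q\}$, and let $a^{ij}$ be as in Theorem \ref{thm:DK}. Suppose that $v\in L_{s,1}$ solves the flat problem in $Q_1^+$ with data $(f,g)\in L_{s,q}\times W^{0,1}_{s,q}$. Then
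\[
\norm{D^2v}{L_{s,q}(Q^+_{1/2})}\le N\big(\norm{v}{L_{s,1}(Q_1^+)}+\norm{f}{L_{s,q}(Q_1^+)}+\norm{g}{W^{0,1}_{s,q}(Q_1^+)}\big).
\]
The same holds in full cylinders.
\end{lemma}

\begin{proof}
In the boundary case, reflect $v$, $F$, and $g$. Then \eqref{eq:grad} holds in $B_1$. Let $\mathbb P$ be the Helmholtz projection in $L_{q_0}(B_1)$. Write $v=w+\nabla\pi$, where $w=\mathbb Pv$ and $\pi$ has mean zero. Then $\pi$ is even and $\Delta\pi=g$.

For bounded $\xi$, the Neumann solution of $\Delta\psi=\xi-\fint\xi$ in $B_1$ satisfies $\norm{\nabla\psi}{L_\infty}\le N\norm{\xi}{L_\infty}$ and $\int\pi\xi=-\int v\cdot\nabla\psi$. Thus $\norm{\pi}{L_1}\le N\norm{v}{L_1}$, and the interior estimate for the Laplacian gives
\[
\norm{\pi(t)}{W^3_q(B_{3/4})}\le N\big(\norm{v(t)}{L_1(B_1)}+\norm{g(t)}{W^1_q(B_1)}\big).
\]
Since $\pi$ is even, $\nabla\pi$ satisfies \eqref{eq:flat}. By \eqref{eq:grad}, $\partial_tw=\mathbb PF\in L_{q_0}$. Hence Theorem \ref{thm:DK} (ii) applies to $w$, with force $f+a^{ij}D_{ij}\nabla\pi$ and pressure gradient $F-\mathbb PF$.
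\end{proof}

\subsection{A projection and a trace inequality}
For a $k$-form on $\R^d_+$, let $\Pi$ be the operator $\dd(-\Delta)^{-1}\dd^*$ applied to its reflection. Let $Z^j_m$ be the space of $k$-forms in $W^j_m(\R^d_+)$ whose normal components have zero trace. We use $j=1$ with $k=1,2$, and $j=2$ with $k=1$.

The reflection of an element of $Z^1_m$ lies in $W^1_m(\R^d)$, and so does the even extension of $\Div G$ for $G\in Z^2_m$. Consequently, for $1<m<\infty$, the operator $\Pi$ is bounded on $L_m$ and on $Z^j_m$, and
\begin{equation}\label{eq:R}
D^j\Pi G=\mathcal R_jD^jG\qquad\text{for }G\in Z^j_m .
\end{equation}
Here $\mathcal R_j$ is composed of reflections and Riesz transforms, so it is bounded on every $L_m$. For $G\in Z^2_m$, the field $\Pi G$ is a gradient, satisfies \eqref{eq:flat}, and has the same divergence as $G$.

We also use the Fefferman--Phong inequality in the following form \cite[Theorem 1]{SW92}. If $k\in\{1,2\}$ and $1<m<\ell\le d/k$, then for $w\in W^k_m(\R^d)$,
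\begin{equation}\label{eq:FP}
\norm{cw}{L_m}\le N\sup_{y,\rho}\rho^k\Big(\fint_{B_\rho(y)}|c|^\ell\Big)^{1/\ell}\norm{D^kw}{L_m}.
\end{equation}

\subsection{The flattening map}\label{sub:flat}
Dilate the coordinates at $x_0$ by $1/\varrho$, where $\varrho$ is small. We again write $\phi$ for $\varrho^{-1}\phi(\varrho\,\cdot)$, multiplied by a fixed cutoff equal to one on $B'_{50}$. Then $\theta:=\norm{\nabla\phi}{L_\infty}\to0$ as $\varrho\to0$. The constant $K$ in \eqref{eq:M} is invariant under this dilation.

For $\psi\in C_0^\infty(B'_1)$, put $E_\psi\phi(y)=\int\phi(y'-y_dz')\psi(z')\,dz'$. Fix an even $\eta\in C_0^\infty(B'_1)$ with $\int\eta=1$. The map of \cite{DK24} can be written as
\[
\Phi^i(y)=y_i-E_{D_i\eta}\phi(y)\quad(i<d),\qquad \Phi^d(y)=y_d+E_\eta\phi(y).
\]
A derivative of $E_\psi h$ is a sum of terms $E_{\psi_1}D_jh$. It also equals $y_d^{-1}E_{\psi_2}h$ for some $\psi_2$ with $\int\psi_2=0$. Setting $\Lambda=|D^3\Phi|+|D^2\Phi|^2$, we therefore have
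\begin{equation}\label{eq:Phi}
|D\Phi-I|\le N\theta,\qquad \Lambda\le\frac{N\theta}{y_d^2},\qquad
|D^3\Phi(y)|\le \frac N{y_d}\fint_{B'_{y_d}(y')}|D^2\phi(x')-D^2\phi(y')|\,dx' .
\end{equation}
For small $\theta$, the map $\Phi$ is a bi-Lipschitz $C^1$ diffeomorphism of $\R^d$. It is smooth in $\R^d_+$ and maps $\R^d_+$ onto $\{x_d>\phi(x')\}$. On $\{y_d=0\}$ we have $\Phi=(y',\phi(y'))$ and $D_d\Phi=(-\nabla\phi,1)$. Thus $D_d\Phi$ is orthogonal there to $D_j\Phi$ for $j<d$.

\begin{lemma}\label{lem:mult}
Assume $(\mathrm M_\ell)$ at $x_0$, and fix $\kappa>0$ and $m>1$. If $\varrho$ is small enough, then for every $B=B^+_\rho(y)\subset B_4^+$ with $y_d\ge0$,
\begin{align}
\norm{\,|D^2\Phi|w}{L_m(B)}&\le\kappa\big(\norm{Dw}{L_m(B)}+\rho^{-1}\norm{w}{L_m(B)}\big)&&\text{if }m<2\ell,\label{eq:m1}\\
\norm{\Lambda w}{L_m(B)}&\le\kappa\big(\norm{D^2w}{L_m(B)}+\rho^{-2}\norm{w}{L_m(B)}\big)&&\text{if $m<\ell$ or $m=\ell>d/2$.}\label{eq:m2}
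\end{align}
\end{lemma}

\begin{proof}
Let $C=B^+_\rho(y',0)$ with $|y'|\le8$ and $\rho\le12$. By \eqref{eq:Phi}, Jensen's inequality, and integration in $y_d$, the integral $\int_C|D^3\Phi|^\ell$ is at most $N$ times the left-hand side of \eqref{eq:M} over $B'_{2\rho}(y')$. The Gagliardo--Nirenberg inequality for $D\Phi-I$ gives
\[
\norm{D^2\Phi}{L_{2\ell}(C)}^2\le N\theta\big(\norm{D^3\Phi}{L_\ell(C)}+\theta\rho^{d/\ell-2}\big).
\]

Suppose that $\ell>d/2$. Before dilation the double integral over $B'_{R_1}$ is finite, so after dilation it is $O(\varrho^{2\ell-d})$. Hence $\norm{\Lambda}{L_\ell(B_4^+)}\to0$ as $\varrho\to0$. Both claims follow from the H\"older and Sobolev inequalities.

Suppose that $\ell\le d/2$. Then $\rho^2(\fint_C\Lambda^\ell)^{1/\ell}\le N$, with $N$ independent of $\varrho$. Take $\ell_1\in(1,\ell)$ close to $\ell$, and let $\delta\in(0,1)$. Use \eqref{eq:Phi} where $y_d>\delta\rho$, and H\"older's inequality elsewhere. This gives
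\[
\rho^2\Big(\fint_C\Lambda^{\ell_1}\Big)^{1/\ell_1}\le N\theta\delta^{-2}+N\delta^{1/\ell_1-1/\ell}.
\]
On a ball $B_\rho(y)$ with $y_d\ge2\rho$ we have $\rho^2\Lambda\le N\theta$. Balls with $\rho\ge4$ are controlled by the case $C=B_4^+$. Hence, for $c=\Lambda1_{B_4^+}$, the supremum in \eqref{eq:FP} with $k=2$ and exponent $\ell_1$ tends to zero as $\varrho\to0$. The same then holds for $c^{1/2}$ with $k=1$ and exponent $2\ell_1$. Extend $w$ from the convex set $B$ to $\R^d$ and apply \eqref{eq:FP}.
\end{proof}

Define matrices $A_k(y)$ on $k$-forms by $\int\alpha\cdot\beta\,dx=\int A_k\Phi^*\alpha\cdot\Phi^*\beta\,dy$. They are smooth functions of $D\Phi$ and equal $I$ when $D\Phi=I$. In particular, $A:=A_1=J(D\Phi)^{-1}(D\Phi)^{-T}$ with $J=\det D\Phi$. By the orthogonality noted above, on $\{y_d=0\}$ the matrices $A_k$ do not mix normal and tangential components.

\section{Perturbed Stokes equations}\label{sec:4}

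In this section we consider
\begin{equation}\label{eq:pert}
\partial_tv-a^{ij}D_{ij}v+\nabla p=f+\mathcal Ev,\qquad \Div(Av)=g,
\end{equation}
with the boundary condition \eqref{eq:flat}. Here $\mathcal E$ is a linear second-order differential operator in $y$, and $A(y)$ is any continuous matrix with $|A-I|\le\kappa$ and $A^{dk}=0$ on $\{y_d=0\}$ for $k<d$. We assume that
\begin{equation}\label{eq:P}
\norm{\mathcal Ev}{L_m(B)}+\norm{D^2((A-I)v)}{L_m(B)}\le\kappa\big(\norm{D^2v}{L_m(B)}+\rho^{-2}\norm{v}{L_m(B)}\big)
\end{equation}
for a.e.\ $t$, for $m\in\{q_0,q\}$, for all $B$ as in Lemma \ref{lem:mult}, and for all $v\in W^2_m(B)$.

\begin{proposition}\label{prop:pert}
Let $1<q_0\le\min\{s,q,d/(d-1)\}$, and let $a^{ij}$ be as in Theorem \ref{thm:DK}. There are $\kappa,N>0$, depending only on $d,\nu,s,q,q_0$, with the following property. If $v\in W^{0,2}_{q_0}\cap L_{s,1}$ solves \eqref{eq:pert}, \eqref{eq:flat} in $Q_3^+$ with $f\in L_{s,q}$, $g\in W^{0,1}_{s,q}$, and a distribution $p$, then
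\[
\norm{D^2v}{L_{s,q}(Q^+_{1/2})}\le N\big(\norm{v}{L_{s,1}(Q_1^+)}+\mathcal D\big),\qquad \mathcal D:=\norm{f}{L_{s,q}(Q_1^+)}+\norm{g}{W^{0,1}_{s,q}(Q_1^+)} .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an inequality for a seminorm.} Let $\mathcal C$ be the family of sets $Q^+_\rho(t,y)$ with $y_d\ge0$ and $Q_{2\rho}(t,y)\subset Q_1$. Put
\[
[w]=\sup_{Q_\rho^+(z)\in\mathcal C}\rho^{d+2}\norm{D^2w}{L_{s,q}(Q^+_\rho(z))}.
\]
Let $w,w'\in L_{s,1}(Q_1^+)$ with $[w]<\infty$. Suppose that $w'$ solves the flat problem in $Q_1^+$ with data $(f+\mathcal Ew,\ g+\Div((I-A)w))$. We claim that
\begin{equation}\label{eq:key}
[w']\le N_0\kappa[w]+N\big(\norm{w}{L_{s,1}(Q_1^+)}+\norm{w'}{L_{s,1}(Q_1^+)}+\mathcal D\big).
\end{equation}

Each $Q^+_\rho(z)\in\mathcal C$ is covered, up to a null set, by at most $N(d)$ sets $Q^+_{\rho'}(z')$ with $Q_{4\rho'}(z')\subset Q_{2\rho}(z)$. We take $\rho'=\rho/8$ with $z'$ on $\{y_d=0\}$, or $\rho'=\rho/32$ with $z'$ at height at least $2\rho'$. Then $Q'=Q^+_{2\rho'}(z')$ belongs to $\mathcal C$.

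Apply Lemma \ref{lem:flat} in $Q'$ after scaling, which preserves Assumption \ref{ass} with $R_0=1$. On the spatial section of $Q'$ use \eqref{eq:P}, together with
\[
\rho^{-2}\norm{h}{L_q}+\rho^{-1}\norm{Dh}{L_q}\le N\norm{D^2h}{L_q}+N\rho^{-2-d+d/q}\norm{h}{L_1}
\]
for $h=w$ and $h=(I-A)w$. We obtain
\[
\norm{D^2w'}{L_{s,q}(Q^+_{\rho'}(z'))}\le N\kappa\norm{D^2w}{L_{s,q}(Q')}+N\rho^{-d-2}\big(\norm{w}{L_{s,1}(Q_1^+)}+\norm{w'}{L_{s,1}(Q_1^+)}+\mathcal D\big).
\]
Summing over the cover proves \eqref{eq:key}.

\emph{Step 2: $v\in L_{s,q_0}(Q_2^+)$.} Fix a suitable $t_1$ in \eqref{eq:grad}. Then $v=W+\nabla\pi$ in $Q_3^+$, where $W\in L_{\infty,q_0}$ and $\pi(t)$ has mean zero. Since $(Av)^d=0$ on $\{y_d=0\}$, the function $\pi(t)$ solves the conormal problem for $\Div(A\nabla\pi)=g-\Div(AW)$. For small $\kappa$, the local $W^1_{q_0}$ estimate gives
\[
\norm{\nabla\pi}{L_{q_0}(B_2^+)}\le N\big(\norm{\pi}{L_{q_0}(B_3^+)}+\norm{W}{L_{q_0}(B_3^+)}+\norm{g}{L_{q_0}(B_3^+)}\big).
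\]
As $q_0\le d/(d-1)$, we have $\norm{\pi}{L_{q_0}}\le N\norm{\nabla\pi}{L_1}\le N\norm{v}{L_1}+N\norm{W}{L_1}$. So the right-hand side is in $L_s$ as a function of $t$.

\emph{Step 3: a Neumann series.} Let $Y$ be the Banach space of fields in $W^{0,2}_{q_0}(Q_2^+)\cap L_{s,q_0}(Q_2^+)$ that satisfy \eqref{eq:flat}. By Step 2, $v\in Y$. Fix $\zeta\in C_0^\infty(B_2)$ with $\zeta=1$ on $B_1$. For $w\in Y$, put $G=\zeta(I-A)w$, so that $G(t)\in Z^2_{q_0}$. Define $Tw=\Pi G+w_1$, where $w_1$ is given by Theorem \ref{thm:DK} (i) with force $1_{B_2^+}\mathcal Ew+a^{ij}D_{ij}\Pi G$.

Since $\partial_t\Pi G$ is a gradient, $Tw$ solves the flat problem in $Q_1^+$ with data $(\mathcal Ew,\Div((I-A)w))$. By \eqref{eq:P} with $m=q_0$, the boundedness of $\Pi$, and the embedding $W^{1,2}_{q_0}\subset L_{\infty,q_0}$, we have $\norm{Tw}{Y}\le N_1\kappa\norm{w}{Y}$. Choose $\kappa$ with $N_0\kappa\le1/2$ and $N_1\kappa\le1/2$.

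The field $v_0=v-Tv$ solves the flat problem in $Q_1^+$ with data $(f,g)$. Hence $[v_0]<\infty$, by \eqref{eq:key} with $w=0$. Put $v_j=T^jv_0$, so that $v=\sum_{j\ge0}v_j$ in $Y$. By \eqref{eq:key} with $f=0$ and $g=0$,
\[
[v_{j+1}]\le\tfrac12[v_j]+N2^{-j}\norm{v_0}{Y}.
\]
Therefore $[v]\le\sum_j[v_j]<\infty$. We may now take $w=w'=v$ in \eqref{eq:key} and absorb $N_0\kappa[v]$. Since $Q^+_{1/2}\in\mathcal C$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:5}

We first show that steady weak solutions are strong. We use two standard facts. The Helmholtz projection $\mathbb P_\Omega$ of a bounded $C^1$ domain is bounded on $L_m$ for $1<m<\infty$ \cite{SS92}. In a bounded Lipschitz domain, Bogovskii's operator solves $\Div b=h$ with $b\in W^1_m$ vanishing on the boundary, for every $h\in L_m$ with mean zero \cite[Section III.3]{G11}.

\begin{lemma}\label{lem:weak}
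Assume $(\mathrm M_\ell)$ at $x_0$ and $1<m<\ell$. Let $u$ be a time-independent weak solution in $\hB_R$ with $u,\omega(u),f\in L_m$ and $g\in W^1_m$. Then there are $r,N>0$, independent of $u$, such that
\[
\norm{u}{W^2_m(\hB_r)}\le N\big(\norm{u}{L_m}+\norm{\omega(u)}{L_m}+\norm{f}{L_m}+\norm{g}{W^1_m}\big),
\]
and \eqref{eq:Lions} holds near $x_0$ in the sense of traces.
\end{lemma}

\begin{proof}
Take a coordinate cylinder $C\Subset B_R(x_0)$ around $x_0$ such that $\Omega\cap C$ is Lipschitz. Take $\zeta\in C_0^\infty(C)$ equal to one on a ball $B_{r_1}(x_0)$. For $\varphi\in C_0^\infty(B_{r_1}(x_0))$, write $\mathbb P_\Omega\varphi=\varphi-\nabla\psi$. Let $b$ be Bogovskii's solution of $\Div b=\nabla\zeta\cdot\mathbb P_\Omega\varphi$ in $\Omega\cap C$.

Then $\varphi_0=\zeta\mathbb P_\Omega\varphi-b$ belongs to $\mathcal T$, and $\varphi-\varphi_0=\zeta\nabla\psi+b$. So both $\varphi_0$ and $\omega(\varphi-\varphi_0)$ are bounded in $L_{m'}$ by $N\norm{\varphi}{L_{m'}(\Omega)}$. Testing with $\varphi_0$, we find $F\in L_m$ such that
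\begin{equation}\label{eq:du}
\int_\Omega\dd u\cdot\dd\varphi=\frac12\int_\Omega\omega(u):\omega(\varphi)=\int_\Omega F\cdot\varphi\qquad\text{for all }\varphi\in C_0^\infty(B_{r_1}(x_0)).
\end{equation}
By mollification, this holds whenever $\varphi$ has compact support in $B_{r_1}(x_0)$ and $\varphi,\dd\varphi$ are bounded.

Flatten with small $\varrho$ and put $v=\Phi^*u$. We reflect $v$, $\dd v$, $A_1v$, and $A_2\dd v$. By \eqref{eq:weak} and \eqref{eq:du}, both $\alpha=v$ (with $k=1$) and $\alpha=\dd v$ (with $k=2$) satisfy $\alpha,\ \dd\alpha,\ \dd^*(A_k\alpha)\in L_m(B_4)$. Moreover, $\Div(Av)=J\,g\circ\Phi$.

Fix $\zeta_1\in C_0^\infty(B_4)$ equal to one on $B_3$, and put $B_{(k)}=\zeta_1(I-A_k)$. For radial $\zeta\in C_0^\infty(B_3)$,
\begin{equation}\label{eq:id}
\zeta\alpha=\beta+\Pi(B_{(k)}\zeta\alpha),\qquad \beta=(I-\Pi)(\zeta\alpha)+\Pi(A_k\zeta\alpha).
\end{equation}
The derivatives of $\beta$ are Riesz transforms of $\dd(\zeta\alpha)$ and $\dd^*(A_k\zeta\alpha)$. Hence $\beta\in Z^1_m$. By Lemma \ref{lem:mult}, for small $\varrho$ the operator $\Pi B_{(k)}$ is a contraction on $L_m$ and on $Z^1_m$, and also on $Z^2_m$ when $k=1$. Summing the Neumann series, we get $\zeta v,\ \zeta\,\dd v\in Z^1_m$.

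It follows that the reflections of $\dd(\zeta v)$ and $\Div(A\zeta v)$ belong to $W^1_m(\R^d)$. So $\beta\in Z^2_m$ for $\alpha=v$, and thus $\zeta v\in Z^2_m$. The vanishing of the normal components of $v$ and $\dd v$ is exactly \eqref{eq:Lions}. Each step comes with the corresponding estimate, and Lemma \ref{lem:mult} transfers the result back to $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Decreasing $q_0$, we may assume that $q_0<\min\{s,q,d/(d-1)\}$. Since $q$ is admissible, $(\mathrm M_\ell)$ holds with $\ell>q$ or with $\ell=q>d/2$. So Lemma \ref{lem:mult} applies with $m=q_0$ and $m=q$.

Let $u$ be a strong solution. Dilate parabolically by $1/\varrho$, flatten, and put
\[
v=\Phi^*u=(D\Phi)^Tu\circ\Phi,\qquad \tilde a^{ij}(t,y)=a^{ij}(t,\Phi(y)).
\]
By \eqref{eq:m1}, composition with $\Phi$ preserves $W^2_m$, and by \eqref{eq:m1} and \eqref{eq:m2} so does multiplication by $(D\Phi)^{\pm T}$. Hence $v\in W^{0,2}_{q_0}(Q_3^+)$. The pullback sends gradients to gradients, and $\omega(v)=(D\Phi)^T(\omega(u)\circ\Phi)D\Phi$. Since $D_d\Phi$ is normal to the boundary, \eqref{eq:Lions} becomes \eqref{eq:flat}.

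By the chain rule, $v$ solves \eqref{eq:pert} with coefficients $\tilde a^{ij}$, data $(\Phi^*f,\ J\,g\circ\Phi)$, and an operator $\mathcal E$ such that
\[
|\mathcal Ev|+|D^2((A-I)v)|\le N\big(\theta|D^2v|+|D^2\Phi||Dv|+\Lambda|v|\big).
\]
Lemma \ref{lem:mult} gives \eqref{eq:P} for small $\varrho$. It also bounds $J\,g\circ\Phi$ in $W^{0,1}_{s,q}$. Since $\Phi$ is bi-Lipschitz, $\tilde a^{ij}$ satisfies Assumption \ref{ass} $(N(d)\gamma)$ with $R_0=1$ when $\varrho$ is small. Proposition \ref{prop:pert} now yields (a), after returning to $u$ by Lemma \ref{lem:mult}.

Let $u$ be a weak solution and $a^{ij}=\delta^{ij}$. Mollify in time with a one-sided kernel. For each $t$, the field $u^\varepsilon(t)$ is a steady weak solution with force $f^\varepsilon(t)-\partial_tu^\varepsilon(t)$. By Lemma \ref{lem:weak} with $m=q_0$, $u^\varepsilon$ is a strong solution in a cylinder that does not depend on $\varepsilon$. Apply the previous case and let $\varepsilon\to0$. This proves (a), and shows that $u$ is a strong solution near $z_0$.

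For (b), cover $\hQ_r$ by finitely many cylinders. Near the boundary, use (a) and its time translates. In the interior, use Lemma \ref{lem:flat}, after mollifying in $(t,x)$ in the case of weak solutions.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:6}

In this section $a^{ij}=\delta^{ij}$. Clearly $(\mathrm H_{s,q})$ implies $(\mathrm H_q)$.

\subsection{Necessity of the boundary regularity}
Parts (a) and (b) follow from Theorem \ref{thm:A} and Proposition \ref{prop:nec} below. We begin with a nondegeneracy lemma.

\begin{lemma}\label{lem:nondeg}
For $\varepsilon>0$ and $N_*\ge1$ there are $\theta_0,N>0$ with the following property. Let $\phi(0)=0$ and $|\nabla\phi|\le\theta\le\theta_0$, and put $\delta(x)=x_d-\phi(x')$. Let $H\in W^1_2$ be harmonic in $B_{10}\cap\{\delta>0\}$, with zero Neumann data on the graph. Suppose that $\norm{\nabla H-e}{L_2}\le N_*\theta$ for a unit vector $e$ with $e_d=0$. Then, for $|x'|\le3$ and $0<\delta(x)\le1$,
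\[
N^{-1}\delta^\varepsilon\le|\nabla'H|\le N\delta^{-\varepsilon},\qquad |D_dH|\le|\nabla'H|,
\]
where $\nabla'$ is the gradient in $x'$.
\end{lemma}

\begin{proof}
The function $\hat H(y)=H(y',\phi(y')+|y_d|)$ solves $\Div(\hat A\nabla\hat H)=0$ in $B_8$, where $|\hat A-I|\le N\theta$. Fix $|x'|\le3$, and put $\rho_j=4\lambda^j$ with $\lambda\in(0,1/2)$ to be chosen. Let $\mu_j$ be the mean of $\nabla\hat H$ over $B_{\rho_j}(x',0)$, and let $E_j$ be the $L_2$ average of $\nabla\hat H-\mu_j$ there. Since $\hat H$ is even, the last component of $\mu_j$ is zero.

Comparison with the harmonic function having the same boundary values gives
\[
E_{j+1}\le N_2\lambda E_j+N_2\lambda^{-d/2}\theta(|\mu_j|+E_j),\qquad|\mu_{j+1}-\mu_j|\le\lambda^{-d/2}E_j ,
\]
with $N_2=N_2(d)\ge1$. Take $\lambda=1/(4N_2)$. Initially $E_0+|\mu_0-e|\le N\theta$. By induction, if $N_3$ is large and $\theta$ is small, then for all $j$,
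\[
E_j\le N_3\theta|\mu_j|,\qquad|\mu_{j+1}-\mu_j|\le\lambda^{-d/2}N_3\theta|\mu_j|\le\tfrac12|\mu_j| .
\]
Hence $N^{-1}\rho_j^\varepsilon\le|\mu_j|\le N\rho_j^{-\varepsilon}$ if $\theta_0$ is small.

Given $x$, choose $j$ with $\rho_{j+1}<2\delta(x)\le\rho_j$. The mean value property of $\nabla H$ on $B_{\delta(x)/2}(x)$ gives $|\nabla H(x)-\mu_j|\le N(E_j+\theta|\mu_j|)\le N\theta|\mu_j|$. The claims follow.
\end{proof}

\begin{proposition}\label{prop:nec}
If $(\mathrm H_q)$ holds at $x_0$, then $(\mathrm M_\ell)$ holds at $x_0$ for every $\ell\in(1,q)$. If $q>d/2$, then $(\mathrm M_q)$ holds as well.
\end{proposition}

\begin{proof}
\emph{Step 1: a uniform estimate.} For $g\in W^1_q(\Omega)$ with mean zero, let $H_g\in W^1_q(\Omega)$ solve $\Delta H_g=g$ with zero Neumann data. The field $\nabla H_g$ is a steady weak solution with $f=0$. By $(\mathrm H_q)$, the closed, convex, symmetric sets $\{g:\norm{D^3H_g}{L_q(\hB_{1/j})}\le j\}$ cover the space of such $g$. By Baire's theorem there are $r_1,K_1>0$ with
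\begin{equation}\label{eq:Baire}
\norm{D^3H_g}{L_q(\hB_{r_1})}\le K_1\norm{g}{W^1_q(\Omega)} .
\end{equation}

\emph{Step 2: harmonic coordinates.} Fix $\ell\in(1,q)$, and let $0<3\varepsilon<1/\ell-1/q$. Let $x_1$ be a boundary point and $\varrho>0$, with $B_{50\varrho}(x_1)$ contained in a small ball around $x_0$. We take this ball inside $B_{r_1}(x_0)$, and so small that $|\nabla\phi|\le\theta$ in it, with $\theta$ as required by Lemma \ref{lem:nondeg}. Translate $x_1$ to the origin and dilate by $1/\varrho$. The constants below are independent of $x_1$ and $\varrho$.

Fix $\eta\in C_0^\infty(B_{20})$ with $\eta=1$ on $B_{10}$ and $D_d\eta=0$ for $|x_d|\le1$. Fix $\eta_0\in C_0^\infty(B_1(15e_d))$ with integral one. For $k<d$, put $h_k=x_k\eta$. Then $|\partial_nh_k|\le N\theta$ on the boundary, so $c_k=\int_\Omega\Delta h_k$ satisfies $|c_k|\le N\theta$. Let $H_k$ be the Neumann solution of $\Delta H_k=\Delta h_k-c_k\eta_0$. It is harmonic in $\Omega\cap B_{10}$, and
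\[
\int_\Omega\nabla(H_k-h_k)\cdot\nabla\psi=c_k\int_\Omega\eta_0\psi-\int_{\partial\Omega}\psi\,\partial_nh_k .
\]
The right-hand side vanishes for constant $\psi$. The Poincar\'e and trace inequalities in $\{|x'|<20,\ \phi(x')<x_d<20\}$ therefore give $\norm{\nabla(H_k-h_k)}{L_2}\le N\theta$.

In the original variables, the right-hand side of the equation has $W^1_q$ norm at most $N\varrho^{d/q-2}$, and the $L_q$ norm of the third derivatives scales by the same factor. Hence \eqref{eq:Baire} gives $\norm{D^3H_k}{L_q(\Omega\cap B_{10})}\le N$. Put
\[
\mathcal O=\{|x'|<3,\ 0<\delta(x)<1\},\qquad U=(D_jH_k)_{k,j<d},\qquad w=(D_dH_k)_{k<d}.
\]
Then $\mathbf u=(U,w)$ is bounded in $W^2_q(\mathcal O)$, and the Neumann condition says that $w=U\nabla\phi$ on the graph. Apply Lemma \ref{lem:nondeg} to $\sum e_kH_k$ for all unit vectors $(e_k)\in\R^{d-1}$. It shows that in $\mathcal O$ the matrix $U$ is invertible and, with $F:=U^{-1}w$,
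\begin{equation}\label{eq:U}
|\mathbf u|+|U^{-1}|\le N\delta^{-\varepsilon},\qquad |F|\le1 .
\end{equation}

\emph{Step 3: regularity of $F$.} Differentiating $UF=w$ twice gives
\begin{equation}\label{eq:F}
|D^2F|+|DF|^2\le N(1+|U^{-1}|^2)\big(|D^2\mathbf u|+|D\mathbf u|^2\big).
\end{equation}
The domains $\mathcal O_\tau=\mathcal O\cap\{\delta>\tau\}$, $0<\tau\le1/2$, are uniformly Lipschitz. So the Gagliardo--Nirenberg inequality gives
\[
\norm{D\mathbf u}{L_{2q}(\mathcal O_\tau)}^2\le N\norm{\mathbf u}{L_\infty(\mathcal O_\tau)}\norm{\mathbf u}{W^2_q(\mathcal O_\tau)}\le N\tau^{-\varepsilon}.
\]
By \eqref{eq:U}, \eqref{eq:F}, and H\"older's inequality, the $L_\ell$ norm of $|D^2F|+|DF|^2$ on the layer $\{\tau<\delta<2\tau\}$ is at most $N\tau^{1/\ell-1/q-3\varepsilon}$. This is summable over $\tau=2^{-j}$. Hence $F$ is bounded in $W^2_\ell(\mathcal O)$, and
\[
G_{ij}:=D_jF^i+F^jD_dF^i\quad(i,j<d)\qquad\text{is bounded in }W^1_\ell(\mathcal O).
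\]

\emph{Step 4: boundary values.} For a.e.\ $x'$, the function $\tau\mapsto\mathbf u(x',\phi(x')+\tau)$ belongs to $W^2_q(0,1)\subset C^1[0,1]$. Thus $w-U\nabla\phi(x')=O(\tau)$ along this line. By \eqref{eq:U}, $F_\tau(x'):=F(x',\phi(x')+\tau)$ converges to $\nabla\phi(x')$, boundedly and a.e. Moreover,
\[
D_jF^i_\tau=\big(G_{ij}+(D_j\phi-F^j)D_dF^i\big)(x',\phi(x')+\tau),
\]
which converges in $L_\ell(B'_3)$ to the trace of $G_{ij}$. Hence $D_{ij}\phi$ is that trace. Gagliardo's trace theorem bounds $D^2\phi$ in $W^{1-1/\ell}_\ell(B'_1)$. Scaling back, we obtain \eqref{eq:M} on $B'_\varrho(x_1')$. This proves $(\mathrm M_\ell)$.

\emph{Step 5: the case $q>d/2$.} Now $\mathbf u\in C^\alpha(\overline{\mathcal O})$ for some $\alpha=\alpha(d,q)>0$. Take also $\varepsilon<\alpha$, and take $x_1=x_0$. If $U^Te=0$ at a point of the graph for a unit vector $e$, then $|U^Te|\le N\delta^\alpha$ on the vertical line above it. This contradicts \eqref{eq:U}. So $U^{-1}$ is bounded in $\mathcal O$. By \eqref{eq:F}, $G\in W^1_q(\mathcal O)$, and Step 4 gives $\phi\in W^{3-1/q}_q$ near the origin.
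\end{proof}

\subsection{Reduction to the steady problem}
The vorticity is regular for a wider range of exponents than the velocity.

\begin{lemma}\label{lem:vort}
Assume $(\mathrm M_\ell)$ at $x_0$ and $1<q<2\ell$. Let $u\in L_{s,1}$ be a weak solution in $\hQ_R$ with $f\in L_{s,q}$ and $g\in W^{0,1}_{s,q}$. Then, for some $r>0$ and $m>1$, $u$ is a strong solution in $\hQ_r$ with $u\in W^{0,2}_{s,m}$ and $\omega(u)\in W^{0,1}_{s,q}$.
\end{lemma}

\begin{proof}
Take $1<m<\min\{s,q,\ell,d/(d-1)\}$. Theorem \ref{thm:A}, with $m$ in place of $q$, gives the first assertion. So $v=\Phi^*u\in W^{0,2}_{s,m}(Q_4^+)$ for small $\varrho$. Modulo gradients, $-\Delta=\dd^*\dd$, and $\Phi^*\dd^*\dd u=A^{-1}\dd^*(A_2\dd v)$. Hence, for some distribution $p'$,
\[
\partial_tv-\Delta v+\nabla p'=\Phi^*f+\mathcal E'v,\qquad \mathcal E'v:=\dd^*\dd v-A^{-1}\dd^*(A_2\dd v).
\]
The operator $\mathcal E'$ annihilates gradients, and $|\mathcal E'v|\le N(\theta|D^2v|+|D^2\Phi||Dv|)$. Thus \eqref{eq:m1} alone gives \eqref{eq:P} for $\mathcal E'$, with $I$ in place of $A$.

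Let $\zeta\in C_0^\infty(B_4)$ equal one on $B_3$. The field $v'=v-\Pi(\zeta v)$ is divergence free in $Q_3^+$, satisfies \eqref{eq:flat}, and solves the same equation with another pressure. By Proposition \ref{prop:pert} with $q_0=m$, we have $\dd v=\dd v'\in W^{0,1}_{s,q}(Q^+_{1/2})$. By \eqref{eq:m1}, $\omega(u)$ has the same regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} (c)]
Assume $(\mathrm H_q)$, and let $u$ be as in $(\mathrm H_{s,q})$. By Proposition \ref{prop:nec}, Lemma \ref{lem:vort} applies. With $r$ and $m$ from that lemma, let $X$ be the Banach space of fields $e\in W^2_m(\hB_r)$ that satisfy \eqref{eq:Lions} and have $\omega(e),\Div e\in W^1_q(\hB_r)$. Then $u\in L_s(-r^2,0;X)$.

Integration by parts shows that each $e\in X$ is a steady weak solution with force $\dd^*\dd e\in L_q$. By $(\mathrm H_q)$ and Baire's theorem, as in \eqref{eq:Baire}, we have $\norm{D^2e}{L_q(\hB_{r'})}\le N\norm{e}{X}$ for some $r'\in(0,r)$ and $N$. Apply this to $e=u(t)$ and integrate in $t$.
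\end{proof}

\subsection{The exponent $d/2$}
We now prove (d). By (c), it suffices to consider $(\mathrm H_q)$ with $q=d/2$.

\emph{Construction of $\phi$.} Let $\rho=|x'|$ and $L=\log(1/\rho)$, and let $\vartheta$ be the angle between $x$ and $e_d$. Put
\[
G=-\log|x|+\Theta(\vartheta),\qquad \Theta(0)=0,\qquad \Theta'(\vartheta)=\frac d{\sin^d\vartheta}\int_0^\vartheta\sin^d\tau\,d\tau .
\]
Then $G_{\rho\rho}+d\rho^{-1}G_\rho+G_{x_dx_d}=0$; this is Laplace's equation for axisymmetric functions in $\R^{d+2}$. Hence $H=x_1G$ is harmonic outside the half-line $\{x'=0,\ x_d\le0\}$. We can write $G=L+G_0(x_d/\rho)$, where $G_0$ is smooth and $G_0'(0)=-\Theta'(\pi/2)<0$.

On a surface $x_d=\phi(\rho)$, the condition $\partial_nH=0$ follows from $(G+\rho G_\rho)\phi'=\rho G_{x_d}$. With $\phi=\rho\,\xi(L)$, this equation becomes
\[
\phi'=\xi-\xi_L=P(L,\xi),\qquad P(L,\xi):=\frac{G_0'(\xi)}{L+G_0(\xi)-1-\xi G_0'(\xi)} .
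\]
For large $L_0$, the contraction principle gives a solution on $[L_0,\infty)$, with $|\xi|\le1$, of
\begin{equation}\label{eq:xi}
\xi(L)=\int_0^\infty e^{-\tau}P(L+\tau,\xi(L+\tau))\,d\tau .
\end{equation}
Then $\xi=O(1/L)$, and by the differential equation the same holds for all its derivatives. So $\phi$ is $C^1$, and
\begin{equation}\label{eq:phi}
|D^k\phi|\le N\rho^{1-k}/L,\qquad k=0,1,2,3 .
\end{equation}
For $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$, the function $D^2\phi(x')\chi(x_d/\rho)$ has trace $D^2\phi$. Its gradient is $O(|x|^{-2}/\log(1/|x|))$, which is in $L_{d/2}$ near the origin. Thus $\phi\in W^{3-1/q}_q$, and $(\mathrm M_{d/2})$ holds for $\pm\phi$.

Since $\xi_L=O(1/L)$, we have $\frac{d}{dL}P(L,\xi(L))=O(L^{-2})$. Then \eqref{eq:xi} gives $\xi_L=O(L^{-2})$, and hence $\frac{d}{dL}P(L,\xi(L))=-G_0'(0)L^{-2}+O(L^{-3})>0$. Therefore $\phi'<0$ and $\phi''<0$ for small $\rho$, and $-\phi$ is convex near the origin.

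\emph{Failure above the graph of $\phi$.} The field $u=\nabla H$ grows only logarithmically at the origin, so it is a steady weak solution with $f=0$ and $g=0$. We have $H(\lambda x)=\lambda H(x)-\lambda x_1\log\lambda$. Hence $D^2u$ is homogeneous of degree $-2$ and does not vanish identically in $\R^d_+$. Near the origin the domain contains $\R^d_+$, so $D^2u\notin L_{d/2}$ in any neighborhood of the origin.

\emph{Validity above the graph of $-\phi$.} Let $u$ be a steady weak solution with $f\in L_q$ and $g\in W^1_q$. Fix $m<d/2$ so close to $d/2$ that $W^2_m\subset W^1_2\cap W^1_q$ locally. By Theorem \ref{thm:A} and Lemma \ref{lem:vort}, near the origin we have $u\in W^2_m$ and $\omega(u)\in W^1_q$. Hence $\Delta u=\nabla g-\dd^*\dd u\in L_q$.

By \eqref{eq:Lions} and convexity, $u\cdot\partial_nu=-Su\cdot u\le0$ a.e.\ on the boundary. Test $\Delta u$ with $\psi u(|u|^2+\varepsilon^2)^{-1/2}$, where $\psi\ge0$ is smooth and supported near the origin, and let $\varepsilon\to0$. This gives Kato's inequality
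\[
\int_\Omega\nabla|u|\cdot\nabla\psi\le\int_\Omega|\Delta u|\psi .
\]
After flattening and even reflection, $|u|\circ\Phi$ is a $W^1_2$ subsolution of a uniformly elliptic equation in divergence form, with right-hand side $0\le F\in L_{d/2}(B_4)$. Subtract the solution with zero boundary values in $B_4$. By the Green function bound of \cite{LSW63}, this solution is at most $N$ times the Newtonian potential $I_2F$. The difference is a subsolution of the homogeneous equation, so it is locally bounded above. Therefore $v=\Phi^*u$ satisfies $|v|\le N(1+I_2F)$ in $B_3^+$.

Locally, $I_2F\in W^2_{d/2}\subset W^1_d$. Put $c_j(y)=|y|^{-j}/\log(8/|y|)$. The critical Hardy inequality \cite{ET99} states that $c_jh\in L_{d/j}(B_4)$ for $h\in W^j_{d/j}(B_4)$. Hence
\begin{equation}\label{eq:Hardy}
c_1v\in L_d(B_3^+),\qquad c_2v\in L_{d/2}(B_3^+).
\end{equation}
By \eqref{eq:phi}, we have $|D^{j+1}\Phi|\le Nc_j$ for $j=1,2$. To see this, let all derivatives fall on $\phi$ where $y_d\le|y'|/2$, and only one elsewhere.

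Now use \eqref{eq:id} with $\alpha=v$, writing $v'=\zeta v$ and $B=B_{(1)}$. Here $\beta\in Z^2_q$, because $\omega(u),g\in W^1_q$ and \eqref{eq:m1} holds with exponent $q$. In particular, $D\beta\in L_d$. By \eqref{eq:R}, in schematic notation,
\begin{align*}
Dv'&=D\beta+\mathcal R_1(DB\,v')+\mathcal R_1(B\,Dv'),\\
D^2v'&=D^2\beta+\mathcal R_2(D^2B\,v'+2DB\,Dv')+\mathcal R_2(B\,D^2v').
\end{align*}
For small $\varrho$, the operators $\mathcal R_jB$ are contractions on $L_m$, $L_{d/2}$, and $L_d$. So the first identity and \eqref{eq:Hardy} give $Dv'\in L_d$. Since $c_1\in L_d(B_4)$, we have $DB\,Dv'\in L_{d/2}$. The second identity and \eqref{eq:Hardy} then give $D^2v'\in L_{d/2}$. Finally,
\[
|D^2u|\circ\Phi\le N\big(|D^2v|+c_1|Dv|+c_2|v|\big)\in L_{d/2}
\]
near the origin. This completes the proof of Theorem \ref{thm:B}. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:7}

By H\"older's inequality, we may replace both $s$ and $q$ by $m=\min\{s,q,2\}$. By the closed graph theorem, energy solutions with $f=0$ satisfy
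\begin{equation}\label{eq:cg}
\norm{D^2u}{L_m(\hQ_r)}\le N\big(\norm{u}{W^{0,1}_2(\hQ_R)}+\norm{u}{L_{\infty,2}(\hQ_R)}+\norm{g}{W^{0,1}_\infty(\hQ_R)}\big).
\end{equation}

\emph{Step 1: oscillating solutions.} Let $h$ solve $\Delta h=g_0$ in $\Omega$ with zero Neumann data, where $g_0\in C^\infty(\overline\Omega)$ has mean zero. Since $\Omega$ is $C^{1,1}$, we have $h\in W^2_\ell(\Omega)$ for all $\ell<\infty$, and Gaffney's inequality $\norm{\varphi}{W^1_2}\le N(\norm{\omega(\varphi)}{L_2}+\norm{\varphi}{L_2})$ holds on $V$; see \cite[Chapters 2 and 3]{Gr85}. So the form
\[
\mathfrak a_t(w,\varphi)=\frac12\int_\Omega\omega(w):\omega(\varphi)+\int_{\partial\Omega}\mathcal B(t)w\cdot\varphi
\]
is bounded on $V$ and satisfies G\aa rding's inequality, uniformly in $t$.

Put $I=(-R^2,0)$. By Lions' theorem, for each $\lambda>0$ there is $w_\lambda$ with $w_\lambda(-R^2)=0$ and
\[
\langle\partial_tw_\lambda,\varphi\rangle+\mathfrak a_t(w_\lambda,\varphi)=-\sin(\lambda t)\int_{\partial\Omega}\mathcal B\nabla h\cdot\varphi\qquad\text{for all }\varphi\in V .
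\]
The family $w_\lambda$ is bounded in $L_2(I;V)\cap L_\infty(I;L_2)\cap W^1_2(I;V')$. By the Aubin--Lions lemma, its traces are precompact in $L_2(I\times\partial\Omega)$.

The field $u_\lambda=\sin(\lambda t)\nabla h+w_\lambda$ is an energy solution with $f=0$ and $g=\sin(\lambda t)g_0$. By \eqref{eq:cg}, $\omega_\lambda=\omega(u_\lambda)$ is bounded in $W^{0,1}_m(\hQ_r)$.

Let $C\Subset B_r(x_0)$ be a coordinate cylinder around a boundary point, such that $\Omega\cap C$ is Lipschitz. Put $I'=(-r^2,0)$ and $\Sigma=I'\times(\partial\Omega\cap C)$. Since $\partial_t\omega_\lambda=\Delta\omega_\lambda$, the time derivatives are bounded in $L_m(I';W^{-1}_m(\Omega\cap C))$. The Aubin--Lions lemma gives precompactness of $\omega_\lambda$ in $L_m(I';W^\sigma_m(\Omega\cap C))$ for $1/m<\sigma<1$. So the traces of $\omega_\lambda$ are precompact in $L_m(\Sigma)$.

\emph{Step 2: the boundary condition holds a.e.} Fix $\chi\in C_0^\infty(I')$, and put
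\[
E=\int\big(-\chi'u_\lambda+\chi\,\dd^*\dd u_\lambda\big)\,dt\in L_m(\Omega\cap C).
\]
For $\varphi\in V\cap W^1_{m'}$ supported in $C$, integration by parts in the weak formulation gives
\[
\int_\Omega E\cdot\varphi+\int_\Sigma\chi\,(\omega_\lambda n+\mathcal Bu_\lambda)\cdot\varphi=0 .
\]
Taking $\varphi\in C_0^\infty(\Omega\cap C)$ shows that $E$ is the gradient of a $W^1_m$ function. Hence the first term vanishes for all such $\varphi$. Every tangential Lipschitz field on $\partial\Omega$ supported in $C$ is the trace of such a $\varphi$: extend it, and correct the divergence by Bogovskii's operator. Therefore $\omega_\lambda n+\mathcal Bu_\lambda=0$ a.e.\ on $\Sigma$.

\emph{Step 3: conclusion.} By Steps 1 and 2, the family
\[
\sin(\lambda t)\,\mathcal B\nabla h=-\omega_\lambda n-\mathcal Bw_\lambda
\]
is precompact in $L_1(\Sigma)$. It converges weakly to zero as $\lambda\to\infty$, so it converges strongly. But its $L_1$ norm tends to $\frac2\pi\norm{\mathcal B\nabla h}{L_1(\Sigma)}$. Thus $\mathcal B\nabla h=0$ a.e.\ on $\Sigma$.

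Fix $\ell>d$ and $1\le k\le d$. By the trace theorem \cite[Theorem 1.5.1.2]{Gr85}, there is $h_k\in W^2_\ell(\Omega)$ with $h_k=x_k$ and $\partial_nh_k=0$ on $\partial\Omega$. Approximate $\Delta h_k$ in $L_\ell$ by smooth functions $g_0$ with mean zero. The corresponding $\nabla h$ converge to $\nabla h_k$ in $W^1_\ell(\Omega)$, hence uniformly. On $\partial\Omega$ we have $\nabla h_k=[e_k]_{\tan}$. So $\mathcal B[e_k]_{\tan}=0$ a.e.\ on $\Sigma$ for every $k$. These vectors span the tangent space, and $C$ is arbitrary. The theorem is proved. \qed

\end{document}
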